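\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbf{E}}
\newcommand{\g}{\widehat g_N}

\begin{document}
\title{A short proof of the Gaussian process posterior formula\\ for moment restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Florens and Simoni place a degenerate Gaussian process prior on a density
constrained by moment restrictions and obtain a formula for the marginal
posterior of the structural parameter. We derive this posterior from Parseval's
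identity, one scalar Gaussian integral and the completeness of $L^1$. No theorem
on the equivalence of Gaussian measures is used, and the eigenfunctions of the
prior may vary arbitrarily with the parameter. The printed formula needs two
corrections: its weight matrix must be centered, and its series, which diverges
almost surely, must be normalized before a limit is taken. We prove the
corrected statement and show that both corrections are necessary.
\end{abstract}

\section{Introduction}

Many econometric models tie a parameter $\theta\in\Theta\subseteq\mathbb R^p$ to
the distribution $F$ of an observation $X$ only through $d$ moment restrictions,
\begin{equation}\label{mr}
  \E^F[h_\theta(X)]=0 .
\end{equation}
Florens and Simoni (2021), henceforth FS, treat such a model by putting a
Gaussian process ($\mathcal{GP}$) prior on the density of $F$ that enforces
\eqref{mr}, and by using a Gaussian working model for a transform of the sample
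$x_1,\dots,x_n$. Their main result (Theorem 3.1 and equation (1.2) in FS) states
that the marginal posterior of $\theta$ is proportional to the prior $\mu$ times
\begin{equation}\label{printed}
  \exp\Big\{-\frac n2\Big[\bar h_\theta^T\big(\E^*[h_\theta h_\theta^T]\big)^{-1}\bar h_\theta
  +\sum_{j>d}\frac{(\bar\varphi_j-m_j)^2}{1+n\lambda_j}\Big]\Big\}.
\end{equation}
A bar denotes a sample average and $\E^*$ is expectation under the true
distribution $F_*$. The $\varphi_j$ and $\lambda_j$ are the eigenfunctions and
eigenvalues of the prior covariance, and the $m_j$ are the coefficients of the
prior mean.

This note gives a short, self-contained derivation of that posterior. The
statement cannot be proved exactly as printed, for two reasons. (I) The matrix
$\E^*[h_\theta h_\theta^T]$ has to be replaced by the variance of $h_\theta(X)$.
The two agree at the true parameter, but they lead to different posteriors
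(Example \ref{ex}). (II) The series in \eqref{printed} is almost surely
infinite (Proposition \ref{div}), so ``proportional to'' has to be understood
through a limit. Theorem \ref{main} is the statement with these two
corrections. It holds for every finite $n$, any number of moments, and any
dependence of the prior mean and eigenfunctions on $\theta$.

The idea is to truncate the data and leave the prior intact. Suppose that the
data were a square-integrable function $v$. The likelihood of a density $g$
would then be proportional to $\exp\{-\frac n2\|v-g\|^2\}$. Since the norm can
be expanded in any orthonormal basis, we may use for each $\theta$ the basis
that diagonalizes the prior, and the integral over $g$ splits into scalar
integrals whose product is the formula. To reach the actual data we let $v$ run
through their orthogonal series approximations. A single $L^1$ estimate, which
does not involve the prior, justifies the limit.

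\paragraph{Related literature.}
The model, the prior and the form of the answer are due to FS. As their main
text describes it, their proof starts from the Gaussian law of the data given
$\theta$, obtained from Florens and Simoni (2012). It then finds the density of
this law with respect to a common dominating measure (their Theorem A.1), shows
invariance to the base measure of the density (Proposition A.1), and simplifies
the result (Appendix E). We know of no other proof. We did not have access to
the supplement containing these steps and the hypotheses of Theorem A.1, so we
state all our hypotheses and use none of these results.

Our ingredients are classical. The reduction to a Gaussian sequence model is
standard; see Knapik, van der Vaart and van Zanten (2011). Knapik, Szab\'o, van
der Vaart and van Zanten (2016) give the marginal likelihood in that model for
a centered prior with a fixed eigenbasis, which is the closest analogue of our
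formula \eqref{closed}. Our limit step adapts the usual proof of the formula of
Cameron and Martin (1944). Convergence of posteriors under finite-dimensional
approximation is studied by Stuart (2010) and Lasanen (2011), and the series
approximation of an empirical measure goes back to \v Cencov (1962). Andrews
and Mikusheva (2022) integrate out a different Gaussian nuisance prior in a
weak-identification limit experiment. Like FS, they obtain the quasi-posterior
of Kim (2002) and Chernozhukov and Hong (2003) as a diffuse limit. What we add
is the arrangement of these tools that accommodates a $\theta$-dependent
eigenbasis, together with the two corrections.

Section \ref{s2} sets out the model. Section \ref{s3} states the theorem and
compares it with \eqref{printed}, and Section \ref{s4} concludes. The proofs
are in the Appendix.

\section{The Gaussian process model}\label{s2}

Let $F_*$ be a distribution on a Borel set $S\subseteq\mathbb R^m$, and let
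$\mathcal E=L^2(S,F_*)$ with inner product $\la\cdot,\cdot\ra$. As in Theorem
3.1 of FS, the nuisance parameter is $g=dF/dF_*\in\mathcal E$, which they
denote by $\varphi(f)$. If $f$ is the density of $F$ with respect to another
measure $\Pi$, then $f\,d\Pi=g\,dF_*$. The model below depends only on this
measure, so $\Pi$ plays no further role. The function $h_\theta(x)$ is jointly
measurable, with components in $\mathcal E$.

\subsection{Prior distribution}

\begin{assumption}\label{A1}
For each $\theta$, $(\varphi_j)_{j\ge0}$ is an orthonormal basis of
$\mathcal E$, possibly depending on $\theta$, and $\varphi_0,\dots,\varphi_d$
span the same space as $1$ and the components of $h_\theta$. The conditional
prior $\mu(dg|\theta)$ is measurable in $\theta$ and is the law of
\[
  g=g_\theta+\sum_{j>d}\sqrt{\lambda_j}\,\xi_j\varphi_j,
  \qquad \xi_j\ \text{i.i.d. }\mathcal N(0,1).
\]
Here $g_\theta\in\mathcal E$, $\la g_\theta,1\ra=1$,
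$\la g_\theta,h_\theta\ra=0$, and the $\lambda_j\ge0$ are summable and free of
$\theta$.
\end{assumption}

This is the $\mathcal{GP}$ prior of FS, with mean $g_\theta$ and covariance
$\sum_{j>d}\lambda_j\la\varphi_j,\cdot\ra\varphi_j$. Its draws satisfy
$\la g,1\ra=1$. Since the span above has dimension $d+1$, the matrix
$V_\theta:=\mathrm{Var}^*(h_\theta(X))$ is invertible. We take $\varphi_0=1$
without loss of generality, put $\lambda_j=0$ for $j\le d$, and write
\[
  m_j=\la g_\theta,\varphi_j\ra,\qquad
  a_j=\frac{n\lambda_j}{1+n\lambda_j},\qquad
  C=\prod_{j}(1+n\lambda_j)^{-1/2}>0 .
\]

\subsection{Sampling model}

The sample enters through $r_n=\frac1n\sum_{s=1}^n\kappa(x_s)$, where $\kappa$
is a measurable map from $S$ to a separable real Hilbert space $\mathcal F$. In
the notation of FS, $\kappa(x)=k(\cdot,x)$, and a complex $\mathcal F$ is
regarded as a real space. Let $Kv=\E^*[v(X)\kappa(X)]$, and let $\Sigma$ be the
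covariance operator of $\kappa(X)$ under $F_*$.

\begin{assumption}\label{A2}
(i) $\E^*\|\kappa(X)\|^2<\infty$ and $\Sigma$ is one-to-one.
(ii) $K$ is one-to-one on $\{v\in\mathcal E:\la v,1\ra=0\}$.
\end{assumption}

Part (i) is maintained throughout FS. Part (ii) holds for both of their
examples, the empirical distribution function and the empirical characteristic
function. Example \ref{ex} shows that it cannot be omitted.

The working model treats $r_n$ as a draw $r$ from
$P^g=\mathcal N(Kg,\Sigma/n)$, with $\Sigma$ known. We write
$P^\theta=\int P^g\mu(dg|\theta)$, and $P^0$ for $P^g$ at $g=1$, with
expectation $\E^0$.

Let $(\psi_i)_{i\ge1}$ be an orthonormal basis of eigenvectors of the
trace-class operator $\Sigma$, with eigenvalues $\sigma_i^2>0$. Define
\[
  y_i(r)=\sigma_i^{-1}\la r-K1,\psi_i\ra,\qquad
  e_i(x)=y_i(\kappa(x)),\qquad
  \g=1+\sum_{i\le N}y_ie_i .
\]
None of these depends on $\theta$.

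\begin{lemma}\label{coord}
Let Assumption \ref{A2} hold.
\begin{itemize}
\item[(a)] The functions $1,e_1,e_2,\dots$ form an orthonormal basis of
$\mathcal E$.
\item[(b)] The $y_i$ generate the Borel $\sigma$-field of $\mathcal F$. If
$\la g,1\ra=1$, then under $P^g$ they are independent
$\mathcal N(\la g,e_i\ra,1/n)$ variables.
\item[(c)] Let $r$ have law $P^0$, or let $r=r_n$ for an i.i.d.\ sample from
$F_*$. For each $v\in\mathcal E$, $\la\g,v\ra$ has a mean-square limit $\bar v$,
and for $N\ge0$
\begin{equation}\label{ms}
  \E\big(\bar v-\la\g,v\ra\big)^2=\frac1n\sum_{i>N}\la v,e_i\ra^2 .
\end{equation}
When $r=r_n$, $\bar v$ equals the sample average $\frac1n\sum_s v(x_s)$ a.s.
\end{itemize}
\end{lemma}

\section{Posterior distribution}\label{s3}

For $v\in\mathcal E$ with $\la v,1\ra=1$, let
\begin{equation}\label{Q}
  Q(\theta;v)=\la v,h_\theta\ra^TV_\theta^{-1}\la v,h_\theta\ra
  +\sum_{j>d}\frac{(\la v,\varphi_j\ra-m_j)^2}{1+n\lambda_j}<\infty .
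\end{equation}
This is the bracket in \eqref{printed}, with the centered matrix and with
averages taken under $v\,dF_*$.

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, and put
\[
  L_N(\theta)=Ce^{\frac n2\|\g-1\|^2}\exp\Big\{-\frac n2Q(\theta;\g)\Big\},
\]
in which only the last factor depends on $\theta$.
\begin{itemize}
\item[(i)] For every $\theta$, $P^\theta$ has a density $L(\theta)$ with
respect to $P^0$, and $L_N(\theta)\to L(\theta)$ in $L^1(P^0)$.
\item[(ii)] For every proper prior $\mu$, the probability measures
\[
  \mu_N(d\theta)\ \propto\ \exp\Big\{-\frac n2Q(\theta;\g)\Big\}\,\mu(d\theta)
\]
converge to the posterior: $\E\|\mu_N-\mu(\cdot|r)\|_{TV}\to0$, the expectation
being taken under the marginal law $\int P^\theta\mu(d\theta)$ of $r$.
\item[(iii)] For every $\theta$, $P^0$-a.s.,
\begin{equation}\label{closed}
  L(\theta)=C\exp\Big\{\frac n2\Big[2\overline{g_\theta}-\|g_\theta\|^2-1
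  +\sum_{j>d}a_j(\bar\varphi_j-m_j)^2\Big]\Big\},
\end{equation}
and the series converges. If $r=r_n$ for an i.i.d.\ sample from $F_*$, then
$L_N(\theta)$ converges in probability to the same expression, the bars now
being sample averages.
\end{itemize}
\end{theorem}

Some comments are in order. First, all limits are taken at fixed $n$. Second,
part (i) does not involve $\mu$, so the posterior is proportional to
$L(\theta)\mu(d\theta)$ also for an improper prior, whenever this measure is
finite. Third, a density is determined only up to $P^0$-null sets, and the
observed $r_n$ is not Gaussian. Part (iii) shows that the approximations that
define the likelihood also converge at $r_n$, to a value that does not depend
on $\kappa$. We take this value as $L(\theta)$ at the sample.

\subsection{Properties of the marginal posterior}

The first corollary expresses the likelihood through the partial sums of
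\eqref{printed}.

\begin{corollary}\label{trunc}
For every $\theta$, in probability, both under $P^0$ and at the sample,
\[
  L(\theta)=C\lim_{J\to\infty}\exp\Big\{-\frac n2\Big[
  \bar h_\theta^TV_\theta^{-1}\bar h_\theta
  +\sum_{j=d+1}^J\frac{(\bar\varphi_j-m_j)^2}{1+n\lambda_j}
  -\sum_{j=1}^J\bar\varphi_j^2\Big]\Big\}.
\]
\end{corollary}

The last sum is the diverging normalization that the proportionality sign in
\eqref{printed} absorbs. If the span of $\varphi_0,\dots,\varphi_J$ is free of
$\theta$, then so is this sum, and it cancels from the posterior. For a general
basis it depends on $\theta$. This is why Theorem \ref{main} truncates the
data: its normalization $\|\g-1\|^2$ never depends on $\theta$.

The link with the GMM quasi-posterior can be read off \eqref{Q}.

\begin{corollary}\label{diffuse}
Let $\mu$ be proper and $\lambda_j>0$ for $j>d$. Replace $\lambda_j$ by
$c\lambda_j$ and evaluate $\mu_N$ at the sample. As $c\to\infty$ and then
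$N\to\infty$, $\mu_N$ converges in total variation, in probability, to the
probability measure proportional to
$\exp\{-\frac n2\bar h_\theta^TV_\theta^{-1}\bar h_\theta\}\mu(d\theta)$.
\end{corollary}

This is a counterpart of Theorem 3.2 of FS. We make no claim about the opposite
order of limits, or about replacing $V_\theta$ by an estimate.

\subsection{Necessity of the two corrections}

\begin{proposition}\label{div}
If $F_*$ has no atoms, then for every $\theta$ the series in \eqref{printed} is
infinite for almost every sample.
\end{proposition}

\begin{example}[The weight matrix]\label{ex}
Let $F_*$ be uniform on $[-\sqrt3,\sqrt3]$, and let $\mu$ be uniform on
$\Theta=[-\frac12,\frac12]$. Take $h_\theta(x)=x-\theta$ and
$g_\theta(x)=1+\theta x$. Let the $\varphi_j$ be the normalized Legendre
polynomials, so that $\varphi_1(x)=x$. Then $g_\theta$ is a positive density,
Assumption \ref{A1} holds, and $m_j=0$ for $j>1$. For any $\kappa$ satisfying
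Assumption \ref{A2}, formula \eqref{closed} gives
\[
  L(\theta)\propto\exp\Big\{-\frac n2(\bar x-\theta)^2\Big\}.
\]
The terms of the series in \eqref{printed} are free of $\theta$. Hence,
wherever that series is truncated, \eqref{printed} is proportional to
\[
  \exp\Big\{-\frac n2\,\frac{(\bar x-\theta)^2}{1+\theta^2}\Big\}.
\]
The ratio of the two expressions is not constant in $\theta$, whatever the
value of $\bar x$.

The same example shows that Assumption \ref{A2}(ii) is needed. If $\kappa$ is
chosen with $K\varphi_1=0$, then $P^\theta$ is free of $\theta$ and the
posterior equals the prior.
\end{example}

\section{Conclusions}\label{s4}

For square-integrable data, the posterior formula of FS is a product of scalar
Gaussian integrals, and the general case follows by an $L^1$ limit. The argument
identifies $\mathrm{Var}^*(h_\theta)$ as the matrix to be inverted and yields
the convergent expression \eqref{closed} for the likelihood. We have not
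re-examined the large-sample results in Section 4 of FS.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{coord}}

Since $K1=\E^*\kappa(X)$, the $e_i$ have mean zero, and
$\la e_i,e_l\ra=\la\Sigma\psi_i,\psi_l\ra/(\sigma_i\sigma_l)=\delta_{il}$. For
$v\in\mathcal E$,
\begin{equation}\label{ve}
  \la v,e_i\ra=\sigma_i^{-1}\big\la Kv-\la v,1\ra K1,\ \psi_i\big\ra .
\end{equation}
If $v$ is orthogonal to $1$ and to every $e_i$, then $Kv=0$ and so $v=0$. This
proves (a).

Up to shifts and scalings, the $y_i$ are the coordinates of $r$ in an
orthonormal basis, so they generate the Borel $\sigma$-field. Under $P^g$ they
are jointly Gaussian with covariances $\delta_{il}/n$, and \eqref{ve} gives
their means. This proves (b).

At the sample, $y_i=\frac1n\sum_se_i(x_s)$, because $y_i$ is affine. So in both
cases of (c) the $y_i$ are centered and uncorrelated, with variance $1/n$. The
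sums $\la\g,v\ra=\la v,1\ra+\sum_{i\le N}\la v,e_i\ra y_i$ therefore converge in
mean square and satisfy \eqref{ms}. At the sample they are the sample averages
of the partial sums of $v$ in the basis (a). These partial sums converge to $v$
in $\mathcal E$, so the limit is the sample average of $v$. \qed

\subsection{Proof of Theorem \ref{main}}

\paragraph{Step 1: integrating out $g$.}
Fix $\theta$ and $v\in\mathcal E$ with $\la v,1\ra=1$, and put
$b_j=\la v-g_\theta,\varphi_j\ra$. The sum $\sum_{j\le d}b_j^2$ is the squared
norm of the projection of $v-g_\theta$ on the span of $1$ and $h_\theta$.
Compute it in the orthonormal basis $1$,
$V_\theta^{-1/2}(h_\theta-\E^*h_\theta)$ of that span. Since
$\la v-g_\theta,1\ra=0$ and $\la g_\theta,h_\theta\ra=0$, it equals
$\la v,h_\theta\ra^TV_\theta^{-1}\la v,h_\theta\ra$. Thus
\begin{equation}\label{Qb}
  Q(\theta;v)=\sum_{j\ge0}\frac{b_j^2}{1+n\lambda_j}.
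\end{equation}
Under the prior, Parseval's identity gives
$\|v-g\|^2=\sum_{j\ge0}(b_j-\sqrt{\lambda_j}\,\xi_j)^2$. Completing the square,
\[
  \E\exp\Big\{-\frac n2(b-\sqrt\lambda\,\xi)^2\Big\}
  =(1+n\lambda)^{-1/2}\exp\Big\{-\frac n2\,\frac{b^2}{1+n\lambda}\Big\},
  \qquad \xi\sim\mathcal N(0,1).
\]
Multiply over $j$, using independence and bounded convergence, to get
\begin{equation}\label{key}
  \int e^{-\frac n2\|v-g\|^2}\mu(dg|\theta)=Ce^{-\frac n2Q(\theta;v)} .
\end{equation}

\paragraph{Step 2: letting $N\to\infty$.}
For $g$ with $\la g,1\ra=1$, put $u_i=\la g,e_i\ra$ and
\[
  \ell_N(g)=\exp\Big\{\frac n2\|\g-1\|^2-\frac n2\|\g-g\|^2\Big\}
  =\exp\Big\{n\sum_{i\le N}u_iy_i-\frac n2\sum_{i\ge1}u_i^2\Big\}.
\]
By \eqref{key}, $L_N(\theta)=\int\ell_N(g)\,\mu(dg|\theta)$. By Lemma
\ref{coord}(b), $\ell_N(g)$ is the likelihood ratio of $(y_1,\dots,y_N)$ under
$P^g$ against $P^0$, multiplied by
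$w_N(g)=\exp\{-\frac n2\sum_{i>N}u_i^2\}$, and $w_N(g)\uparrow1$. Hence
\begin{equation}\label{cyl}
  \E^0[1_B\,\ell_N(g)]=w_N(g)P^g(B)\le1,
  \qquad B\in\sigma(y_1,\dots,y_N).
\end{equation}
For $M>N$ we have $\ell_M(g)=\ell_N(g)e^Z$ with $Z=n\sum_{N<i\le M}u_iy_i$.
Under $P^0$, $Z$ is independent of $\ell_N(g)$ and is centered Gaussian with
variance at most $n\sum_{i>N}u_i^2$. Therefore
\begin{equation}\label{cauchy}
  \E^0|\ell_M(g)-\ell_N(g)|\le\min\big\{2,\ \E^0|e^Z-1|\big\}\longrightarrow0
  \qquad(M>N\to\infty).
\end{equation}
Integrate \eqref{cauchy} against $\mu(dg|\theta)$. By bounded convergence,
$L_N(\theta)$ is Cauchy in $L^1(P^0)$; call its limit $L(\theta)$. Integrating
\eqref{cyl} in the same way and letting $N\to\infty$ gives
$\E^0[1_BL(\theta)]=P^\theta(B)$ for every $B$ that depends on finitely many
$y_i$. These sets form an algebra generating the Borel $\sigma$-field, which
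proves (i).

Integrating \eqref{cauchy} against a proper $\mu(d\theta)$ as well shows that
$L_N$ is Cauchy in $L^1(\mu\otimes P^0)$. Along a subsequence one sees that the
limit is, for $\mu$-almost every $\theta$, a version of $L(\theta)$, and it is
jointly measurable. The marginal law of $r$ thus has $P^0$-density
$\int L\,d\mu$, and by Bayes' rule
$\mu(d\theta|r)=L(\theta)\mu(d\theta)/\int L\,d\mu$. With total variation
measured as the $L^1$ distance of densities, the triangle inequality gives
\begin{equation}\label{tv}
  \|\mu_N-\mu(\cdot|r)\|_{TV}\le\frac{2\int|L_N-L|\,d\mu}{\int L\,d\mu}.
\end{equation}
The expectation of the right side under the marginal law is at most
$2\|L_N-L\|_{L^1(\mu\otimes P^0)}$, which tends to $0$. This proves (ii).

\paragraph{Step 3: the closed form.}
Since $(1+n\lambda_j)^{-1}=1-a_j$, equation \eqref{Qb} and Parseval's identity
give $Q(\theta;v)=\|v-g_\theta\|^2-\sum_{j>d}a_jb_j^2$. Taking $v=\g$,
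\[
  \frac2n\log\frac{L_N(\theta)}C
  =2\la\g,g_\theta\ra-\|g_\theta\|^2-1
  +\sum_{j>d}a_j\big(\la\g,\varphi_j\ra-m_j\big)^2 .
\]
In either case of Lemma \ref{coord}(c),
$\la\g,g_\theta\ra\to\overline{g_\theta}$ in mean square. Moreover
$\sum_ja_j<\infty$, so \eqref{ms} and dominated convergence give
\begin{align*}
  \E\sum_{j>d}a_j(\bar\varphi_j-m_j)^2&=\sum_{j>d}a_j\Big(\frac1n+m_j^2\Big)<\infty,\\
  \E\sum_{j>d}a_j\big(\bar\varphi_j-\la\g,\varphi_j\ra\big)^2
  &=\frac1n\sum_{j>d}a_j\sum_{i>N}\la\varphi_j,e_i\ra^2\longrightarrow0 .
\end{align*}
By the triangle inequality in $\ell^2$ with weights $a_j$, $L_N(\theta)$
converges in probability to the right side of \eqref{closed}. Under $P^0$ this
limit is $L(\theta)$, by (i). This proves (iii). \qed

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Corollary \ref{trunc}]
The choice of basis in Step 1 gives
$\bar h_\theta^TV_\theta^{-1}\bar h_\theta=\sum_{j=1}^d(\bar\varphi_j-m_j)^2$.
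The bracket in the corollary therefore equals
\[
  \sum_{j=1}^J\big[m_j^2-2m_j\bar\varphi_j-a_j(\bar\varphi_j-m_j)^2\big].
\]
Now $\sum_{j\ge1}m_j^2=\|g_\theta\|^2-1$. By \eqref{ms} with $N=0$,
$\sum_{j=1}^Jm_j\bar\varphi_j\to\overline{g_\theta}-1$ in mean square. So the
bracket tends to minus the bracket in \eqref{closed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diffuse}]
For fixed $N$ and $\theta$, the series in $Q(\theta;\g)$ tends to $0$ as
$c\to\infty$, by dominated convergence. Next,
$\la\g,h_\theta\ra\to\bar h_\theta$ in probability as $N\to\infty$. The
unnormalized densities lie in $(0,1]$. By bounded convergence and Fubini's
theorem, both limits therefore hold in $L^1(\mu)$, the second in probability.
Normalize as in \eqref{tv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{div}]
The $\lambda_j$ are bounded and $\sum_jm_j^2<\infty$, so the series is finite
exactly on the event $B=\{\sum_j\bar\varphi_j^2<\infty\}$. On $B$, let
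$w=\sum_j\bar\varphi_j\varphi_j\in\mathcal E$. For a fixed $v\in\mathcal E$, the
sums $\sum_{j\le J}\la v,\varphi_j\ra\bar\varphi_j$ converge to $\la w,v\ra$ on
$B$, and to $\bar v$ in mean square. Hence $\bar v=\la w,v\ra$ a.s.\ on $B$.
Apply this to $v=1$ and to the indicators of the countably many rectangles with
rational corners. It follows that, a.s.\ on $B$, the empirical measure equals
$w\,dF_*$. This is impossible when $F_*$ has no atoms, so $B$ is a null event.
\end{proof}

\end{document}
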